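\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\YY}{{\mathbb Y}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title[Two-state quadratic regression without moments]{The two-state quadratic regression problem without moment assumptions, with application to conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

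\begin{document}

\begin{abstract}
We solve the two-state Laha--Lukacs problem of Bo\.zejko and Bryc for $c$-free self-adjoint variables with arbitrary, possibly different, laws. No moments are assumed, and new heavy-tailed solutions appear even in the free case. We then find all pairs for which the regression holds in the sense of conditional expectations.
\end{abstract}

\maketitle

\section{Introduction}

Laha and Lukacs \cite{LL} characterized the classical Meixner laws by a quadratic regression on the sum of independent square-integrable variables. Bo\.zejko and Bryc \cite{BB06} proved the free version for bounded variables, and Ejsmont \cite{Ej12} proved its converse. Ejsmont, Franz and Szpojankowski \cite{EFS} used subordination to replace boundedness by finite variance. In the Boolean theory, Anshelevich \cite{An09} found that the property leads only to two-point laws.

For algebras with two states $\varphi,\psi$, Theorem 2.1 of Bo\.zejko and Bryc \cite{BB08} shows that quadratic regression for two identically distributed variables expresses the $\varphi$-moments of their sum through its $\psi$-moments. Anshelevich and M{\l}otkowski \cite{AM} gave a characterization of this type for a class of two-state convolution semigroups. For compactly supported laws, Ejsmont \cite{Ej14} proved a converse to the theorem and allowed the cumulants of the two variables to be proportional. All these two-state results use moments of every order. An extension to unbounded variables is proposed in Section 4 of \cite{BB08}.

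Our main goal is to solve the problem for arbitrary laws. Theorem \ref{T1} gives a necessary and sufficient condition for quadratic regression, with no moment assumptions and no assumed relation between the laws of the two variables. Outside the Boolean case, the suitably normalized quadratic coefficient $b$ has exact range $[-1,1]$. For $b<1$ finite variance is a consequence of the regression, while all solutions with $b=1$ have infinite variance. In Section \ref{S3} we recover the $\varphi$-laws of the summands and give a criterion for their existence; it reduces to an inequality for $b$ when the $\psi$-laws are equal or have proportional Voiculescu transforms. In the free case we obtain a Laha--Lukacs theorem without moments, in which the free Meixner laws are joined by the Cauchy laws and by a family that contains the free $1/2$-stable law.

As an application, we treat the stronger condition that corresponds to conditional expectations given the sum, as in Remark 2.2 of \cite{BB08}. This condition determines the $\psi$-laws as well, and Theorem \ref{T2} lists its solutions.

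\subsection{Two-state freeness}
Let $\calA$ be a unital $*$-algebra with states $\varphi$ and $\psi$. Neither state has to be tracial.

\begin{definition}[Ref.~\cite{BLS}]
Unital subalgebras $\calA_1,\calA_2$ are \emph{$c$-free} if
\[
\psi(a_1\dots a_n)=0 \quad\text{and}\quad \varphi(a_1\dots a_n)=\varphi(a_1)\dots\varphi(a_n)
\]
whenever $a_1,\dots,a_n$ are $\psi$-centered and come alternately from $\calA_1$ and $\calA_2$.
\end{definition}

The first equality is $\psi$-freeness, which we include in the definition. Ref.~\cite{BB08} uses a different hypothesis. Define multilinear cumulants $R_k$ by
\begin{multline}\label{cum}
\varphi(a_1\dots a_n)=\sum_{k=1}^n\ \sum_{1=s_1<\dots<s_k\le n}R_k(a_{s_1},\dots,a_{s_k})\,\varphi(a_{s_k+1}\dots a_n)\\
\times\prod_{r=1}^{k-1}\psi(a_{s_r+1}\dots a_{s_{r+1}-1}).
\end{multline}
The algebras are \emph{$(\varphi|\psi)$-free} if a cumulant with arguments in $\calA_1\cup\calA_2$ vanishes unless all the arguments lie in one algebra. By Theorem 3.1 of \cite{BLS}, $c$-freeness is equivalent to $(\varphi|\psi)$-freeness together with $\psi$-freeness. Section 1.2 of \cite{BB08} asks what $(\varphi|\psi)$-freeness means by itself. The next lemma answers this, and shows that we lose nothing by working with $c$-free variables.

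\begin{lemma}\label{L1}
Suppose that each of $\calA_1,\calA_2$ contains an element $\ZZ$ with $\varphi(\ZZ)=0$ and $\varphi(\ZZ^2)=1$. Then $\calA_1,\calA_2$ are $(\varphi|\psi)$-free if and only if they are $c$-free.
\end{lemma}

\begin{proof}
We must show that $(\varphi|\psi)$-freeness implies $\psi(a_1\dots a_n)=0$ for alternating $\psi$-centered $a_k$. We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$ and, say, $a_1\in\calA_1$. Take $\ZZ\in\calA_1$ as in the statement.

Apply \eqref{cum} to the letters $\ZZ,a_1,\dots,a_n,\ZZ$. In a non-zero term, the arguments of $R_k$ lie in $\calA_1$, so $a_2$ is not among them. By the induction hypothesis, no non-empty proper subword of $a_1\dots a_n$ is skipped between two consecutive arguments. This leaves $R_1(\ZZ)=0$, $R_2(\ZZ,a_1)=\varphi(\ZZ a_1)$ and $R_2(\ZZ,\ZZ)=1$. Hence
\[
\varphi(\ZZ a_1\dots a_n\ZZ)=\varphi(\ZZ a_1)\varphi(a_2\dots a_n\ZZ)+\psi(a_1\dots a_n).
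\]
Now apply \eqref{cum} to the letters $\ZZ a_1,a_2,\dots,a_n,\ZZ$. For the same reasons only the term with $k=1$ survives, so the left hand side equals $\varphi(\ZZ a_1)\varphi(a_2\dots a_n\ZZ)$.
\end{proof}

\subsection{Analytic transforms}
For a probability measure $\rho$ on $\sR$ and $z\in\sC\setminus\sR$, put
\[
G_\rho(z)=\int\frac{\rho(dx)}{z-x},\qquad F_\rho(z)=\frac1{G_\rho(z)},\qquad h_\rho(z)=z-F_\rho(z).
\]
We call $\rho$ \emph{degenerate} if it is a point mass. We use the following standard facts; see \cite{Ma,BV} for (F1)--(F4) and \cite{Bi,BeBe} for (F5).

\begin{itemize}
\item[(F1)] If $P:\sC^+\to\sC^+\cup\sR$ is analytic, then $P(z)/z$ has a non-tangential limit $s\in[0,\infty)$ at infinity, the \emph{slope} of $P$, and $\Im P(z)\ge s\Im z$.
\item[(F2)] The functions $h_\rho$ are exactly the analytic maps $h:\sC^+\to\sC^-\cup\sR$ with $h(iy)=o(y)$. If $\rho$ is non-degenerate, then $\Im h_\rho<0$ on $\sC^+$. Otherwise $h_\rho$ is a real constant.
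\item[(F3)] The measure $\rho$ has mean $m$ and finite variance $\sigma^2$ if and only if $h_\rho=m+\sigma^2G_{\rho'}$ for some probability measure $\rho'$.
\item[(F4)] The Voiculescu transform $\phi_\rho$ is defined on a truncated cone at infinity by $h_\rho=\phi_\rho\circ F_\rho$. It is additive under free convolution $\boxplus$. It extends to an analytic map $\sC^+\to\sC^-\cup\sR$ if and only if $\rho$ is $\boxplus$-infinitely divisible. The power $\rho^{\boxplus t}$, when it exists, is the law with transform $t\phi_\rho$.
\item[(F5)] If $\nu=\nu_1\boxplus\nu_2$, there are unique analytic maps $\omega_1,\omega_2:\sC^+\to\sC^+$ of slope $1$ such that
\begin{equation}\label{sub}
F_\nu(z)=F_{\nu_1}(\omega_1(z))=F_{\nu_2}(\omega_2(z))=\omega_1(z)+\omega_2(z)-z.
\end{equation}
We extend them to $\sC^-$ by $\omega_j(\bar z)=\overline{\omega_j(z)}$.
\end{itemize}

\subsection{Sums of unbounded $c$-free variables}
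Self-adjoint variables $\XX,\YY$, bounded or not, are called $c$-free if the algebras of their bounded Borel functions are $c$-free. Throughout, $\mu_1,\mu_2$ are their $\varphi$-laws, $\nu_1,\nu_2$ are their $\psi$-laws, and $\nu=\nu_1\boxplus\nu_2$. These four laws are arbitrary. They determine $\varphi$ on the algebra generated by the bounded functions of $\XX$ and $\YY$, so we may work in the product representation of \cite{BLS}, which we recall.

Let $L_j=L^2(\mu_j)\ominus\sC1$ and $K_j=L^2(\nu_j)\ominus\sC1$. Put
\[
\calH_1=L_1\oplus(K_1\otimes L_2)\oplus(K_1\otimes K_2\otimes L_1)\oplus\cdots,
\]
define $\calH_2$ by exchanging the indices, and let $\calH=\sC\Omega\oplus\calH_1\oplus\calH_2$. Since $\calH_1=L_1\oplus(K_1\otimes\calH_2)$, we can write
\begin{equation}\label{dec}
\calH=L^2(\mu_1)\oplus\bigl(L^2(\nu_1)\otimes\calH_2\bigr).
\end{equation}
The operator $\XX$ is multiplication by $x$ on $L^2(\mu_1)$ and on $L^2(\nu_1)$ in \eqref{dec}, and $\YY$ is defined symmetrically. The state $\varphi$ is the vector state of $\Omega$. Inner products are linear in the first argument.

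By (F1) and (F2), there is a probability measure $\mu$ with
\begin{equation}\label{mu}
h_\mu=h_{\mu_1}\circ\omega_1+h_{\mu_2}\circ\omega_2 .
\end{equation}
This is the $c$-free convolution; see Belinschi \cite{Be} and Wang \cite{Wa} for unbounded supports. Let $r_z(x)=1/(z-x)$, and let $\calR$ be the linear span of the functions $r_z$, $z\in\sC\setminus\sR$.

The next lemma writes down the resolvent of the sum as a vector. Its product form is that of the Green function on a free product. For related operator descriptions of subordination, see Lenczewski \cite{Le} and, in the $c$-free setting, Celestino, Lehner and Szpojankowski \cite{CLS}.

\begin{lemma}\label{L2}
For $z\in\sC\setminus\sR$ there are vectors $\xi_j=\xi_j(z)\in\calH_j$ such that $\xi=\Omega+\xi_1+\xi_2$ lies in the domains of $\XX$ and $\YY$, and
\begin{equation}\label{res}
\begin{aligned}
(\omega_1-\XX)\xi&=F_{\mu_1}(\omega_1)\Omega+F_\nu(z)\xi_2,\\
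(\omega_2-\YY)\xi&=F_{\mu_2}(\omega_2)\Omega+F_\nu(z)\xi_1,
\end{aligned}
\end{equation}
where $\omega_j=\omega_j(z)$. Moreover,
\begin{equation}\label{resS}
(z-\XX-\YY)\xi(z)=F_\mu(z)\Omega,
\end{equation}
and $r_z\mapsto G_\mu(z)\xi(z)$ extends to an isometry $U:L^2(\mu)\to\calH$ with $U1=\Omega$.
\end{lemma}

\begin{proof}
Put
\[
v_j=\frac{F_{\mu_j}(\omega_j)}{\omega_j-x}-1\in L_j,\qquad u_j=\frac{F_\nu(z)}{\omega_j-x}-1\in K_j.
\]
Since $\int|\omega-x|^{-2}\nu_j(dx)=-\Im G_{\nu_j}(\omega)/\Im\omega$, we have $\|u_j\|^2=\Im F_\nu/\Im\omega_j-1$. By \eqref{sub},
\[
\|u_1\|^2\|u_2\|^2=\Bigl(1-\frac{\Im z}{\Im\omega_1}\Bigr)\Bigl(1-\frac{\Im z}{\Im\omega_2}\Bigr)<1.
\]
So the series $\xi_1=v_1+u_1\otimes v_2+u_1\otimes u_2\otimes v_1+\cdots$ converges, as does the symmetric series $\xi_2$, and $\xi_1=v_1+u_1\otimes\xi_2$. In the decomposition \eqref{dec},
\[
\xi=\frac{F_{\mu_1}(\omega_1)}{\omega_1-x}\oplus\Bigl(\frac{F_\nu(z)}{\omega_1-x}\otimes\xi_2\Bigr).
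\]
This gives the first identity in \eqref{res}, and the second is symmetric. Adding them and using \eqref{sub} and \eqref{mu} gives \eqref{resS}.

Let $e(z)=G_\mu(z)\xi(z)$. Since $\XX+\YY$ is symmetric, \eqref{resS} yields
\[
(z-w)\langle e(z),e(\bar w)\rangle=G_\mu(w)-G_\mu(z).
\]
Thus $\langle e(z),e(\bar w)\rangle=\int r_zr_w\,d\mu$ for $z\ne w$. This makes $e$ norm-continuous, so the equality also holds for $z=w$. As $\calR$ is dense in $L^2(\mu)$, we obtain $U$. Finally, $U1$ is a unit vector with $\langle U1,\Omega\rangle=\lim_{y\to\infty} iyG_\mu(iy)=1$.
\end{proof}

By \eqref{resS}, every self-adjoint extension $\SSS$ of $\XX+\YY$ satisfies $f(\SSS)\Omega=Uf$ for $f\in\calR$. Only these vectors are used below, so we take $f(\SSS)\Omega:=Uf$ as the definition. The $\varphi$-law of $\SSS=\XX+\YY$ is $\mu$. Replacing $\mu_j$ by $\nu_j$ gives the corresponding model for $\psi$, in which the law of $\SSS$ is $\nu$.

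\section{A quadratic regression problem without moments}

Fix $0<\alpha<1$ and a real polynomial
\[
V(x)=c+ax+bx^2 .
\]
Put $\beta=1-\alpha$, $(\alpha_1,\alpha_2)=(\alpha,\beta)$, and $\DD=\beta\XX-\alpha\YY=\XX-\alpha\SSS$. Informally, we ask that $\XX$ have regression $\alpha\SSS$ and conditional variance $\alpha\beta V(\SSS)$. By Lemma \ref{L2}, the expressions
\begin{align*}
\varphi\bigl(g(\SSS)\DD f(\SSS)\bigr)&:=\langle\DD f(\SSS)\Omega,\bar g(\SSS)\Omega\rangle,\\
\varphi\bigl(g(\SSS)\DD^2f(\SSS)\bigr)&:=\langle\DD f(\SSS)\Omega,\DD\bar g(\SSS)\Omega\rangle
\end{align*}
are defined for all $f,g\in\calR$. The first is also defined for $g=1$. In the second, we approximate $1$ by $g_y(x)=iy/(iy-x)$.

\begin{definition}\label{D1}
The pair $\XX,\YY$ has \emph{quadratic regression} if
\begin{equation}\label{R1}
\varphi\bigl(\DD f(\SSS)\bigr)=0\quad\text{for all } f\in\calR,
\end{equation}
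and, for all $f\in\calR$ with $f(x)=O(x^{-2})$ at infinity,
\begin{equation}\label{R2}
\lim_{y\to\infty}\varphi\bigl(g_y(\SSS)\DD^2f(\SSS)\bigr)=\alpha\beta\int Vf\,d\mu .
\end{equation}
\end{definition}

With finite variances the limit in \eqref{R2} is just $\varphi(\DD^2f(\SSS))$; see Remark \ref{Rem1}. In the free case the definition is equivalent to the formulation by conditional expectations; see Theorem \ref{T2}.

\begin{theorem}\label{T1}
Suppose $\XX,\YY$ are self-adjoint and $c$-free, and $\mu$ is non-degenerate. Then $\XX,\YY$ have quadratic regression if and only if
\begin{equation}\label{lin}
h_{\mu_1}\circ\omega_1=\alpha h_\mu,\qquad h_{\mu_2}\circ\omega_2=\beta h_\mu,
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[(i)] The limit $m=\lim_{y\to\infty}h_\mu(iy)$ exists in $\sR$, and
\begin{equation}\label{main}
\bigl(h_\mu(z)-m\bigr)\bigl(F_\nu(z)-bz-a-bm\bigr)=V(m).
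\end{equation}
\item[(ii)] $b=1$, $\mu=\nu$, and $V(h_\mu)=\la F_\mu$ for some $\la\in\sR$.
\end{enumerate}
If these conditions hold and $\nu$ is also non-degenerate, then $-1\le b\le1$, and $V(m)>0$ in case {\rm(i)}. For $b<1$, the law $\mu_j$ has mean $\alpha_jm$ and finite variance $\alpha_jV(m)/(1-b)$. For $b=1$, neither $\mu_1$ nor $\mu_2$ has finite variance.
\end{theorem}

Every $b\in[-1,1]$ occurs, by Corollary \ref{C1} below.

\begin{remark}\label{Rem1}
Suppose the $\mu_j$ have finite variances and means $m_j$, and let $w=-iy$, $y\to\infty$. In the proof of Lemma \ref{L2}, $\|u_j(w)\|\to0$, and $wv_j(w)\to x-m_j$ in $L^2(\mu_j)$ by dominated convergence. Hence $w\xi_j(w)\to x-m_j$, and \eqref{res} gives $\DD\bar g_y(\SSS)\Omega\to\DD\Omega$. So the left hand side of \eqref{R2} is $\langle\DD f(\SSS)\Omega,\DD\Omega\rangle$. For bounded variables, Definition \ref{D1} therefore says that
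\[
\varphi(\DD\SSS^n)=0,\qquad\varphi(\DD^2\SSS^n)=\alpha\beta\,\varphi\bigl(V(\SSS)\SSS^n\bigr),\qquad n=0,1,\dots
\]
\end{remark}

\begin{remark}\label{Rem2}
If $\mu_1=\mu_2$ and $\nu_1=\nu_2$, then $\omega_1=\omega_2$, and \eqref{lin} holds automatically with $\alpha=1/2$. Theorem 2.1 of \cite{BB08} concerns this case, with $\mu_1$ of mean $0$ and variance $1$ and with
\begin{equation}\label{BBV}
V(x)=\frac{4+2a_0x+b_0x^2}{2+b_0},\qquad b_0>-2.
\end{equation}
Its conclusion is \eqref{main} with $m=0$, written in terms of moment series. For non-degenerate $\nu$, our bound $b\ge-1$ shows that in fact $b_0\ge-1$. The endpoint $b=1$ is not covered by \eqref{BBV}.
\end{remark}

\begin{remark}
The restriction $0<\alpha<1$ is harmless. The proof shows that \eqref{R1} is equivalent to \eqref{lin} for every real $\alpha$, and \eqref{lin} forces $0<\alpha<1$ when $\mu_1,\mu_2$ are non-degenerate. A regression $\alpha\SSS+\alpha_0$ is reduced to ours by passing to $\XX-\alpha_0$ and $\YY+\alpha_0$.
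\end{remark}

\begin{remark}
In the Boolean case $\nu=\delta_t$, only (i) is possible. If $V(m)\neq0$, then \eqref{main} makes $\mu$ a two-point law, as in \cite{An09}. If $V(m)=0$, then \eqref{main} holds exactly when $V(x)=(x-m)(x-t)$, and it places no further restriction on $\mu$.
\end{remark}

\subsection{Proof of Theorem \ref{T1}}
We abbreviate $h=h_\mu$, $G=G_\mu$ and $F=F_\nu$. Note that $GF\equiv1$ only when $\mu=\nu$. Subscripts $z,w$ denote evaluation, and
\[
[f]=\frac{f_z-f_w}{z-w}.
\]
Define
\[
p_1=\omega_1-\alpha z,\qquad p_2=\omega_2-\beta z,\qquad\Theta=\frac{p_1p_2}{\alpha\beta F},\qquad H=V(z)G-bz .
\]
Then $p_1+p_2=F$ by \eqref{sub}. Substituting $z=h+1/G$ in $V(z)$ gives
\begin{equation}\label{H}
H=V(h)G+a+bh .
\end{equation}

From \eqref{res} and \eqref{resS},
\[
\XX\xi=h_{\mu_1}(\omega_1)\Omega+\omega_1\xi_1+(z-\omega_2)\xi_2,\qquad(\XX+\YY)\xi=h\Omega+z\xi_1+z\xi_2 .
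\]
Therefore
\begin{equation}\label{Dxi}
\DD\xi=\bigl(h_{\mu_1}(\omega_1)-\alpha h\bigr)\Omega+p_1\xi_1-p_2\xi_2 .
\end{equation}
In view of \eqref{mu}, condition \eqref{R1} is equivalent to \eqref{lin}. We assume \eqref{lin} from now on, and put
\[
Q(z,w)=\frac1{\alpha\beta}\varphi\bigl(r_w(\SSS)\DD^2r_z(\SSS)\bigr)-\int Vr_zr_w\,d\mu .
\]

\begin{lemma}\label{L3}
If \eqref{lin} holds and $F_z\ne F_w$, then
\begin{align}
\varphi\bigl(r_w(\SSS)\DD r_z(\SSS)\bigr)&=G_zG_w[h]\,\frac{p_{1,z}p_{2,w}-p_{2,z}p_{1,w}}{F_z-F_w},\label{Lform}\\
Q(z,w)&=[H]-G_zF_zG_wF_w\frac{[h][\Theta]}{[F]}.\label{Qform}
\end{align}
\end{lemma}

\begin{proof}
Let $N_j=\langle\xi_j(z),\xi_j(\bar w)\rangle$. By Lemma \ref{L2}, $\langle\xi(z),\xi(\bar w)\rangle=[F_\mu]=1-[h]$. Pair the first identity of \eqref{res} at $z$ with $\xi(\bar w)$, pair $\xi(z)$ with the same identity at $\bar w$, and subtract. Since $\XX$ is symmetric and $F_{\mu_1}(\omega_1)=\omega_1-\alpha h$, we get
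\[
[\omega_1](1-[h])=[\omega_1]-\alpha[h]+[F]N_2 .
\]
Thus $N_2=-[h][p_1]/[F]$, and symmetrically $N_1=-[h][p_2]/[F]$.

By \eqref{Dxi}, $\langle\DD\xi(z),\xi(\bar w)\rangle=p_{1,z}N_1-p_{2,z}N_2$, which gives \eqref{Lform}. Likewise,
\begin{align*}
\langle\DD\xi(z),\DD\xi(\bar w)\rangle&=p_{1,z}p_{1,w}N_1+p_{2,z}p_{2,w}N_2\\
&=-[h]\,\frac{p_{1,z}p_{2,z}F_w-p_{1,w}p_{2,w}F_z}{F_z-F_w}
=-\alpha\beta F_zF_w\frac{[h][\Theta]}{[F]}.
\end{align*}
Partial fractions give $\int Vr_zr_w\,d\mu=b-[VG]=-[H]$, and \eqref{Qform} follows.
\end{proof}

In the rest of this proof $w=iy$, and limits are taken as $y\to\infty$ with $z$ fixed. The functions $f$ in \eqref{R2} are spanned by the differences $r_z-r_{z'}$, and $\int Vfg_y\,d\mu\to\int Vf\,d\mu$ for them by dominated convergence. Since $g_y=wr_w$, condition \eqref{R2} is equivalent to
\begin{equation}\label{crit}
wQ(z,w)-wQ(z',w)\to0\quad\text{for all }z,z'\in\sC\setminus\sR .
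\end{equation}

We have $h_w=o(w)$, and $wG_w$, $F_w/w$, $\Theta_w/w$ all tend to $1$. By \eqref{H}, $H_w=a+bh_w+o(1+|h_w|)$. Hence \eqref{Qform} gives
\begin{equation}\label{asym}
wQ(z,w)=A_z-h_wB_z+o(1+|h_w|),
\end{equation}
where $A=GFh-H+a$ and $B=GF-b$. For $m\in\sR$ put
\[
T(z)=F(z)-bz-a-bm .
\]
From \eqref{H} and $V(h)=V(m)+(h-m)(a+bh+bm)$ we obtain
\begin{equation}\label{AB}
A-mB=GF(h-m)-(H-a-bm)=G\,\bigl\{(h-m)T-V(m)\bigr\}.
\end{equation}
If (i) holds, then \eqref{asym} and \eqref{AB} show that $wQ(z,w)\to0$. So (i) implies \eqref{crit}.

\smallskip\noindent\emph{The case $\mu\ne\nu$.}
Assume \eqref{crit}. The function $B$ tends to $1-b$ along $i\infty$ and $GF\not\equiv1$, so $B$ is not constant. Choose $z,z'$ with $B_z\ne B_{z'}$. By \eqref{asym},
\[
A_z-A_{z'}-h_w(B_z-B_{z'})=o(1+|h_w|).
\]
It follows that $h_w$ is bounded and converges to $m=(A_z-A_{z'})/(B_z-B_{z'})$. The pair $\bar z,\bar z'$ gives the limit $\bar m$, so $m$ is real. Now \eqref{crit} says that $A-mB$ is constant. The last expression in \eqref{AB} tends to $0$ along $i\infty$, because $h\to m$ and $GT$ is bounded. So the constant is $0$, and (i) holds.

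\smallskip\noindent\emph{The case $\mu=\nu$.}
Here $B$ is constant and the error term in \eqref{asym} is too large, so we return to \eqref{Qform}. For a probability measure $\rho$, define
\begin{equation}\label{W}
W_\rho=V(z)G_\rho-bz-a-h_\rho=V(h_\rho)G_\rho-(1-b)h_\rho ;
\end{equation}
the two expressions agree as in \eqref{H}. Put $W=W_\mu$ and $\theta=\Theta-F$. Since $GF=1$, formula \eqref{Qform} becomes
\begin{equation}\label{QW}
Q(z,w)=[W]-\frac{[h][\theta]}{[F]}.
\end{equation}
Each of $W_w,h_w,\theta_w$ is $o(w)$, while $F_w\sim w$. Therefore
\begin{align*}
(w-z)Q(z,w)&=W_w-W_z-\frac{(h_w-h_z)(\theta_w-\theta_z)}{F_w-F_z}\\
&=\Bigl(W_w-\frac{h_w\theta_w}{F_w}\Bigr)-W_z+o(1).
\end{align*}
This is $o(w)$, so $Q(z,w)\to0$, and $wQ(z,w)$ has the same expansion. The term in parentheses does not depend on $z$. We conclude that
\begin{equation}\label{Wconst}
\text{for $\mu=\nu$, condition \eqref{R2} holds if and only if $W_\mu$ is constant.}
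\end{equation}
The constant $\la$ is real, since $W(\bar z)=\overline{W(z)}$. If $b=1$, the identity $W=\la$ is condition (ii). If $b\ne1$, it gives
\[
(1-b)h_w+\la=V(h_w)G_w=o(1+|h_w|),
\]
so $h_w\to m=-\la/(1-b)$. Then $W=\la$ reads $V(h)=(1-b)(h-m)F$, which is \eqref{main} because $z=F+h$. This proves the equivalence.

\smallskip\noindent\emph{The range of $b$ and the variances.}
Let $\nu$ be non-degenerate, so that $\Im F>\Im z$ on $\sC^+$, and suppose (i) holds. Then $T\not\equiv0$ and $h-m$ has no zeros, so $V(m)\ne0$. The function $T/V(m)=1/(h-m)$ maps $\sC^+$ into itself and has slope $(1-b)/V(m)$. If $V(m)<0$, then (F1) gives $\Im T\le(1-b)\Im z$, that is, $\Im F\le\Im z$. This is impossible. So $V(m)>0$ and $b\le1$.

By \eqref{lin} the laws $\mu_j$ are non-degenerate. The functions
\begin{equation}\label{Tj}
T_j=\frac{\alpha_jV(m)}{h_{\mu_j}-\alpha_jm}
\end{equation}
map $\sC^+$ into itself and satisfy $T_j\circ\omega_j=T$. They therefore have slope $1-b$, and (F1) gives $\Im T\ge(1-b)\Im\omega_j$. Adding these two inequalities and using \eqref{sub}, we get $(1+b)\Im(F-z)\ge0$. Hence $b\ge-1$.

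If $b<1$, then $T_j/(1-b)$ is the reciprocal Cauchy transform of a probability measure, and (F3) gives the mean and variance of $\mu_j$.

Finally, let $b=1$ and suppose that some $\mu_j$ has finite variance. By (F3) and \eqref{lin}, $h_w=m+O(1/w)$ with $m$ real. In case (i) we have $T_w=o(w)$, which contradicts $(h-m)T=V(m)>0$. In case (ii) we get $\la=\lim V(h_w)G_w=0$. Then $V(h)=0$, so $h\equiv m$, and $\mu$ is degenerate, again a contradiction. \qed

\begin{remark}
Suppose only that \eqref{lin} holds and the variances are finite. Then \eqref{asym}, \eqref{AB} and Remark \ref{Rem1} give
\[
\varphi\bigl(\DD^2r_z(\SSS)\bigr)=\alpha\beta\,G_\mu(z)F_\nu(z)\bigl(h_\mu(z)-m\bigr).
\]
For bounded variables, cumulant forms of this identity are in \cite{BB08,Ej14}. When all moments are finite, its asymptotic expansion at infinity yields the formal series statement of \cite{BB08}, whether or not the moments determine the laws.
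\end{remark}

\section{The $\varphi$-laws of $\XX$ and $\YY$}\label{S3}

In this section we prescribe $\nu_1,\nu_2$, with $\nu$ non-degenerate, and look for $\mu_1,\mu_2$. We begin with solutions of type (i); type (ii) is settled in Remark \ref{Rem-ii}. By Theorem \ref{T1}, it is necessary that
\begin{equation}\label{nec}
V(m)>0,\qquad b\le1,\qquad\text{and}\quad|h_\nu(iy)|\to\infty\ \text{ if }b=1 .
\end{equation}
The last condition holds because $|T(iy)|=V(m)/|h_\mu(iy)-m|\to\infty$.

\begin{proposition}\label{P1}
Assume \eqref{nec}. A solution of type {\rm(i)} with the given $m$ exists if and only if, for $j=1,2$, the function
\begin{equation}\label{Tj2}
T_j=(1-b)F_{\nu_j}-b\,\phi_\nu\circ F_{\nu_j}-a-bm
\end{equation}
extends from a truncated cone to an analytic map $\sC^+\to\sC^+$. The solution is then unique, and
\begin{equation}\label{muj}
h_{\mu_j}=\alpha_j\Bigl(m+\frac{V(m)}{T_j}\Bigr).
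\end{equation}
\end{proposition}

\begin{proof}
We have $T=(1-b)F_\nu-bh_\nu-a-bm$. For $z=iy$ with $y$ large, $h_\nu=\phi_\nu\circ F_\nu=\phi_\nu\circ F_{\nu_j}\circ\omega_j$. By the identity theorem, an analytic map $T_j:\sC^+\to\sC^+$ extends \eqref{Tj2} if and only if $T_j\circ\omega_j=T$. Necessity and uniqueness now follow from \eqref{Tj}.

Conversely, suppose the extensions exist. By \eqref{nec}, $|T(iy)|\to\infty$. So the right hand side of \eqref{muj} maps $\sC^+$ into $\sC^-$ and is bounded along $\omega_j(iy)$ as $y\to\infty$. By (F1) and (F2) it defines a law $\mu_j$. Then \eqref{mu} gives $h_\mu=m+V(m)/T$, and \eqref{lin} and (i) follow.
\end{proof}

In particular, under \eqref{nec} a solution exists for all $\nu_1,\nu_2$ if $b=0$. By (F4), it exists for all $0\le b\le1$ if $\nu$ is $\boxplus$-infinitely divisible.

\subsection{The case of proportional $\psi$-laws}
Suppose $\nu_j=\nu^{\boxplus\tau_j}$, where $\tau_j>0$ and $\tau_1+\tau_2=1$. Then $\phi_\nu\circ F_{\nu_j}=h_{\nu_j}/\tau_j$, and \eqref{Tj2} becomes
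\begin{equation}\label{Tprop}
T_j(z)=(1-b)z-\Bigl(1-b+\frac b{\tau_j}\Bigr)h_{\nu_j}(z)-a-bm .
\end{equation}
By (F1) and (F2), this maps $\sC^+$ into itself if and only if $1-b+b/\tau_j\ge0$. So under \eqref{nec} a solution exists exactly when
\begin{equation}\label{range}
b\ge-\min(\tau_1/\tau_2,\ \tau_2/\tau_1).
\end{equation}
Taking $\tau_1=\tau_2=1/2$, we get the following.

\begin{corollary}\label{C1}
Let $\nu_1=\nu_2=\nu_0$ be any non-degenerate law. A solution of type {\rm(i)} with a given $m$ exists if and only if $V(m)>0$ and either $-1\le b<1$, or $b=1$ and $|h_{\nu_0}(iy)|\to\infty$. It is given by
\[
h_{\mu_j}(z)=\alpha_jm+\frac{\alpha_jV(m)}{(1-b)z-(1+b)h_{\nu_0}(z)-a-bm}.
\]
\end{corollary}

\begin{proof}
It remains to note that $h_\nu=2h_{\nu_0}\circ\omega_1$ in this case. Also $h_{\nu_0}(iy)$ and $h_{\nu_0}(\omega_1(iy))$ tend to infinity together. Indeed, the hyperbolic distance between $iy$ and $\omega_1(iy)$ in $\sC^+$ tends to $0$, so the ratio of these two values tends to $1$ by the Schwarz--Pick lemma.
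\end{proof}

In the setting of Remark \ref{Rem2}, the $\varphi$-law of $\XX$ is therefore given by
\[
G_{\mu_1}(z)=\cfrac1{z-\cfrac1{z-a_0-(1+b_0)h_{\nu_0}(z)}}\,,
\]
and every $\nu_0$, $a_0\in\sR$ and $b_0\ge-1$ occurs. For compactly supported $\nu_0$ and $b_0=0$, this formula is in Section 3 of \cite{BB08}.

\subsection{The free case}
Below, square roots are taken with negative imaginary part on $\sC^+$.

\begin{corollary}\label{C2}
Suppose $\XX,\YY$ are free, that is, $\mu_j=\nu_j$, and $\mu$ is non-degenerate. They have quadratic regression if and only if $\mu_1=\mu^{\boxplus\alpha}$, $\mu_2=\mu^{\boxplus\beta}$, and one of the following holds.
\begin{enumerate}
\item[(a)] $-\min(\alpha/\beta,\beta/\alpha)\le b<1$, and $\mu$ is the free Meixner law with $h_\mu=m+\sigma^2G_\rho$. Here $V(m)>0$, $\sigma^2=V(m)/(1-b)$, and $\rho$ is the semicircle law with mean $s=(a+m+bm)/(1-b)$ and variance $t=\sigma^2/(1-b)$.
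\item[(b)] $b=1$, $a^2<4c$, and $\mu$ is the Cauchy law with density $\sqrt{4c-a^2}/(2\pi V(x))$.
\item[(c)] $b=1$, and for some real $\la\ne0$, with $\Lambda=(a+\la)^2/4-c$,
\[
h_\mu(z)=-\frac{a+\la}2+\sqrt{\Lambda+\la z}.
\]
\end{enumerate}
In each case the law $\mu$ and its two convolution powers exist.
\end{corollary}

\begin{proof}
Near $i\infty$ we have $h_{\mu_j}\circ\omega_j=\phi_{\mu_j}\circ F_\mu$ and $h_\mu=\phi_\mu\circ F_\mu$. So \eqref{lin} means $\phi_{\mu_j}=\alpha_j\phi_\mu$.

If $b\ne1$, then (i) applies, $b<1$, and the lower bound on $b$ is \eqref{range} with $\tau_j=\alpha_j$. By (F3), $h_\mu=m+\sigma^2G_\rho$ for some law $\rho$. Equation \eqref{main} then reads $G_\rho(z-s-tG_\rho)=1$, which characterizes the stated semicircle law. By Theorem 1 of \cite{AM}, the power $\mu^{\boxplus\tau}$ of this free Meixner law exists whenever $t-\sigma^2+\tau\sigma^2\ge0$. For $\tau=\alpha,\beta$ this is the bound in (a).

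If $b=1$, then by \eqref{Wconst} condition \eqref{R2} reads $V(h_\mu)=\la(z-h_\mu)$. For $\la=0$, the function $h_\mu$ is a non-real root of $V$, which is (b). For $\la\ne0$, the only solution with values in $\sC^-$ is the one in (c), and it defines a law by (F2). The equation also says $V(\phi_\mu(z))=\la z$. Thus $\phi_\mu$ is constant in case (b), and $\phi_\mu(z)=-a/2+\sqrt{a^2/4-c+\la z}$ in case (c). By (F4), these laws are $\boxplus$-infinitely divisible, so all their powers exist.
\end{proof}

Case (a) is the theorem of \cite{BB06,Ej12,EFS}, now without the assumption of finite variance. In case (c), formula \eqref{W} gives $VG_\mu=z+a+\la+h_\mu$. So the absolutely continuous part of $\mu$ has density
\[
\frac{\bigl((-\Lambda-\la x)_+\bigr)^{1/2}}{\pi V(x)},
\]
and $\mu$ has no mean. For $V(x)=x^2$ and $\la=-1$ this is the free $1/2$-stable law, with density $(4x-1)^{1/2}/(2\pi x^2)$ on $x\ge1/4$. Laws of the form (c) were found in a different problem by Bryc and Hassairi \cite{BH}, as generators of Cauchy--Stieltjes kernel families with cubic pseudo-variance function.

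\begin{remark}\label{Rem-ii}
The computation for $b=1$ also describes all $c$-free solutions of type (ii). The law $\mu=\nu$ must be as in (b) or (c), so $\phi_\nu$ is defined on all of $\sC^+$. Every decomposition $\nu=\nu_1\boxplus\nu_2$ of such a law gives exactly one solution of type (ii), namely $h_{\mu_j}=\alpha_j\,\phi_\nu\circ F_{\nu_j}$.
\end{remark}

\section{Regression in the sense of conditional expectations}

Since $\varphi$ need not be tracial, testing $\DD$ and $\DD^2$ against functions of $\SSS$ on both sides is a stronger requirement than Definition \ref{D1}.

\begin{definition}
The pair $\XX,\YY$ has \emph{conditional quadratic regression} if, for all $f,g\in\calR$,
\begin{equation}\label{cond}
\varphi\bigl(g(\SSS)\DD f(\SSS)\bigr)=0,\qquad\varphi\bigl(g(\SSS)\DD^2f(\SSS)\bigr)=\alpha\beta\int Vfg\,d\mu .
\end{equation}
\end{definition}

If the variables are bounded and a $\varphi$-preserving conditional expectation onto the von Neumann algebra of $\SSS$ exists, then \eqref{cond} says that, $\mu$-almost everywhere,
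\[
\varphi(\XX|\SSS)=\alpha\SSS,\qquad\varphi(\XX^2|\SSS)-\varphi(\XX|\SSS)^2=\alpha\beta V(\SSS).
\]
Condition \eqref{cond} requires neither moments nor the existence of such a map.

\begin{theorem}\label{T2}
Suppose $\XX,\YY$ are self-adjoint and $c$-free, and $\mu,\nu$ are non-degenerate. The following are equivalent.
\begin{enumerate}
\item The pair has conditional quadratic regression.
\item The pair has quadratic regression with respect to $\varphi$, and also with $\psi$ in place of $\varphi$, for the same $\alpha$ and $V$.
\item The law $\nu$ is one of the laws {\rm(a), (b), (c)} of Corollary \ref{C2}, and $\nu_j=\nu^{\boxplus\alpha_j}$. Moreover, either $\mu_j=\nu_j$ for $j=1,2$, or $\nu$ is not a Cauchy law and, for some $m$ with $V(m)>0$, the $\mu_j$ are given by \eqref{muj} and \eqref{Tprop} with $\tau_j=\alpha_j$.
\end{enumerate}
In the second alternative of {\rm(3)}, every $m$ with $V(m)>0$ occurs, and
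\begin{equation}\label{tilt}
\nu_j(dx)=\bigl(1+\gamma(x-\alpha_jm)\bigr)\mu_j(dx),\qquad\gamma=-\frac{\la+(1-b)m}{V(m)},
\end{equation}
where $\la$ is the constant value of $W_\nu$.
\end{theorem}

Thus, for given $\alpha$ and $V$, the solutions depend on at most two real parameters. By \eqref{tilt}, up to one atom $\mu_j$ belongs to the Cauchy--Stieltjes kernel family \cite{Br,BH} generated by $\nu_j$. For constant $V$, relation \eqref{tilt} is the one found by Anshelevich \cite{An11} for two-state free Brownian motions with a faithful state.

\subsection{Proof of Theorem \ref{T2}}
Taking $g=g_y$ in \eqref{cond} and letting $y\to\infty$ shows that (1) implies \eqref{R1} and \eqref{R2}. To prove that (1) and (2) are equivalent, we may therefore assume quadratic regression with respect to $\varphi$. We keep the notation of the proof of Theorem \ref{T1}, but $w$ is now any point of $\sC\setminus\sR$.

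Suppose the first identity in \eqref{cond} holds. For $z\in\sC^+$ and $w\in\sC^-$ we have $[h]\ne0$ and $F_z\ne F_w$. So \eqref{Lform} gives $p_{1,z}p_{2,w}=p_{2,z}p_{1,w}$. Dividing by $w$ and letting $w\to-i\infty$, we obtain $\alpha p_1=\beta p_2$, that is,
\begin{equation}\label{pF}
p_1=\beta F,\qquad p_2=\alpha F .
\end{equation}
Conversely, \eqref{pF} makes \eqref{Lform} vanish. The pairs with $F_z\ne F_w$ are dense, and $\xi_j(z)$ is continuous in $z$, so the first identity in \eqref{cond} follows. Since $h_{\nu_j}(\omega_j)=\omega_j-F$, condition \eqref{pF} is the same as $h_{\nu_j}\circ\omega_j=\alpha_jh_\nu$. This is \eqref{R1} for the state $\psi$.

Assume \eqref{pF}, so that $\Theta=F$. The second identity in \eqref{cond} means $Q\equiv0$. By \eqref{Wconst}, condition \eqref{R2} for $\psi$ means that $W_\nu$ is constant. We show that these are equivalent.

If $\mu=\nu$, then $Q=[W_\nu]$ by \eqref{QW}. Otherwise (i) holds and $V(m)>0$. Put
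\[
\ell=h-m=\frac{V(m)}T,\qquad k=GF\ell .
\]
Neither function has zeros. By \eqref{AB}, $H=k+a+bm$, so \eqref{Qform} gives
\[
Q=[k]-\frac{k_zk_w}{\ell_z\ell_w}[\ell]=k_zk_w\Bigl[\frac1\ell-\frac1k\Bigr].
\]
Using $F_\mu=z-m-\ell$ and $(z-m)(bz+a+bm)+V(m)=V(z)$, we compute
\begin{equation}\label{key}
\begin{aligned}
V(m)\Bigl(\frac1\ell-\frac1k\Bigr)&=T(1-F_\mu G_\nu)=T-(z-m)TG_\nu+V(m)G_\nu\\
&=T-(z-m)+V(z)G_\nu=W_\nu+(1-b)m .
\end{aligned}
\end{equation}
Hence $Q=k_zk_w[W_\nu]/V(m)$. In both cases, $Q\equiv0$ if and only if $W_\nu$ is constant. This proves that (1) and (2) are equivalent.

By Corollary \ref{C2}, quadratic regression for $\psi$ is equivalent to the first sentence of (3). Assume it. If $\mu=\nu$, then \eqref{lin} gives $h_{\mu_j}\circ\omega_j=h_{\nu_j}\circ\omega_j$, so $\mu_j=\nu_j$; this choice is clearly a solution. Every other solution for $\varphi$ is of type (i), and so is described by Proposition \ref{P1} and \eqref{Tprop}. Inequality \eqref{range} with $\tau_j=\alpha_j$ holds in each of the cases (a), (b), (c). For $b=1$, the condition $|h_\nu(iy)|\to\infty$ holds in case (c) and fails in case (b). So (2) and (3) are equivalent, and every $m$ with $V(m)>0$ occurs when $\nu$ is not a Cauchy law.

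It remains to prove \eqref{tilt}. Formula \eqref{key} holds for every solution of type (i), and with $W_\nu=\la$ it gives $F_\mu=F(1+\gamma\ell)$. Therefore
\[
F_{\mu_j}(\omega_j)=F+\alpha_j(h_\nu-h)=F+\alpha_j(F_\mu-F)=F_{\nu_j}(\omega_j)(1+\gamma\alpha_j\ell).
\]
Since $\alpha_j\ell=h_{\mu_j}(\omega_j)-\alpha_jm$, the identity theorem yields
\[
G_{\nu_j}(z)=G_{\mu_j}(z)\bigl(1+\gamma(h_{\mu_j}(z)-\alpha_jm)\bigr)=\int\frac{1+\gamma(x-\alpha_jm)}{z-x}\,\mu_j(dx).
\]
Stieltjes inversion gives \eqref{tilt}. \qed

\end{document}
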